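\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{lock}{Lock}

\title{A short proof of the linear bound for the finite terminal assembly of a directed non-cooperative tile assembly system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abstract tile assembly model (aTAM) describes how DNA tiles aggregate around a seed. In its non-cooperative version, one matching side is enough for a tile to attach. A system is \emph{directed} if it has a single terminal assembly. Ivanov and Regnault proved that when this assembly is finite, its width and height are at most $7|\sigma|+58|T|+30$, where $\sigma$ is the seed and $T$ is the set of tile types. Their proof takes more than forty lemmas.

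We give a self-contained proof in seven lemmas, with the slightly better bound $7|\sigma|+42|T|$. In each of a range of columns we select one tile, by looking at the connected components that cross a vertical strip. The type of this tile, together with two bits, determines the distance from the column to the east end of the assembly. The bound follows by the pigeonhole principle.
\end{abstract}

\section{Introduction}

DNA strands can be designed to behave like square tiles that stick together along matching sides. Winfree's \emph{abstract Tile Assembly Model} (aTAM) \cite{Winf98,RW00} idealizes this process: tiles attach one at a time to an assembly that grows from a seed. When an attachment may require two matching sides, the model is called cooperative. It then simulates Turing machines \cite{Winf98}, and it builds an $n\times n$ square from $O(\log n/\log\log n)$ tile types \cite{ACGH01}.

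\subsection{Non-cooperative aTAM}

In the non-cooperative model, or temperature $1$, a single matching side suffices. A growing branch can then be stopped only by a tile that is already in its way. In three dimensions this is enough to simulate Turing machines \cite{CFS11}. In the plane, the smallest known tile set for the $n\times n$ square has $2n-1$ types \cite{RW00}, and several limitations have been proved. The model is not intrinsically universal \cite{MW17}, and every path that goes far enough can be pumped or blocked \cite{MRW20}. The terminal assemblies of directed systems have a simple periodic structure \cite{DPS11,DHJ19,MR20}.

Blocking nevertheless allows some reuse of tile types. Following \cite{Meunier15}, Meunier and Regnault \cite{MR19} built systems with $n$ types whose terminal assemblies are all finite and all contain a path of width $\Omega(n\log n)$. These systems are not directed. Ivanov and Regnault \cite{IR} showed that they cannot be: a finite terminal assembly of a directed system has linear width and height. In particular, a directed system with a one-tile seed needs $\Omega(n)$ types to build the $n\times n$ square.

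\subsection{Our contribution}

We give a short proof of the theorem of \cite{IR}, which is the only earlier proof that we know. Beyond the definition of the model, we use only elementary facts about polygonal curves in the plane.

Several ideas come from earlier work. From \cite{IR} we keep the plan of comparing $4|T|+1$ columns, of stopping paths at a fixed distance from each column, and of using long side branches (their \emph{shields}) to keep the beginning of a path out of the way. Section~\ref{sec:uturn} is a condensed form of their analysis of U-turns, which they trace in part to \cite{MRW20} and to unpublished work of Meunier and Woods. Visibility and rightmost paths are tools of \cite{MW17}. Following the boundary of the intersection of two superposed regions is the \emph{co-grow} technique of \cite{DHJ19}.

The simplification lies in the choice of the tiles to be compared. In \cite{IR} they are reached by building shields one after another along specially chosen paths. Here they are read off the connected components that cross a vertical strip, and two of them are compared by one symmetric argument. This removes the canonical paths, the two decompositions of a path, the second U-turn analysis needed for canonical paths, and the case analysis for half-shields. What remains of half-shields is the short Lemma~\ref{lem:reachK}, where our tile plays the part of the \emph{hidden glue} of \cite{IR}.

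Section~\ref{sec:def} states the theorem. Section~\ref{sec:roadmap} presents the basic tools and a roadmap. Section~\ref{sec:uturn} bounds U-turns, and Section~\ref{sec:bridges} selects a tile in each column. Section~\ref{sec:combine} compares two of these tiles and concludes.

\section{Abstract tile assembly model}\label{sec:def}

\subsection{General definitions and main theorem}

A \emph{tile type} assigns a glue to each side of a unit square, and every glue has a nonnegative integer strength. An \emph{assembly} over a finite set $T$ of tile types is a partial map from $\mathbb Z^2$ to $T$ with nonempty connected domain. Two neighbouring tiles \emph{bind} if their abutting glues are equal and have positive strength. The pairs that bind are the edges of the \emph{binding graph}.

A \emph{tile assembly system} $(T,\sigma,1)$ is given by $T$ and a \emph{seed} $\sigma$, an assembly with connected binding graph. We write $|\sigma|$ for its number of tiles. An assembly is \emph{producible} if it arises from $\sigma$ by a finite or infinite sequence of steps. Each step puts a tile at an empty position where it binds to some tile already present. A producible assembly is \emph{terminal} if no further step is possible. The system is \emph{directed} if it has exactly one terminal assembly.

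We write $x(p)$ for the abscissa of a point $p$, and $w_A$ and $e_A$ for the least and greatest abscissa in a set $A$. The \emph{width} of $A$ is $e_A-w_A$, and its \emph{height} is defined likewise with ordinates.

\begin{theorem}\label{thm:main}
If the terminal assembly $\gamma$ of a directed tile assembly system $(T,\sigma,1)$ is finite, then its width and its height are at most $7|\sigma|+42|T|$. In particular, they are at most $7|\sigma|+58|T|+30$.
\end{theorem}

We fix such a system, and put
\[
d=e_\sigma-w_\sigma,\qquad c_0=e_\sigma+2|T|,\qquad B=d+5|T|.
\]
We shall prove that $e_\gamma<c_0+4|T|+3B$. The hypotheses are invariant under the symmetries of the grid, so we may also use the mirror images of any statement that we prove.

\section{State of the art, roadmap and main obstacles}\label{sec:roadmap}

\subsection{Paths and routes}

Let $G$ be the binding graph of $\gamma$, drawn in the plane with unit segments as edges. We identify a tile of $\gamma$ with its position. All paths are simple. A \emph{route} is a path of $G$ whose first tile, and no other, belongs to the seed. The \emph{past} of a later tile $u$ of a route consists of the seed and the tiles of the route before $u$. It is connected in $G$.

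Directedness is used only through the following fact.

\begin{fact}\label{fact:grow}
Let $\alpha$ be a set of tiles of $\gamma$ that contains the seed and is connected in $G$. If a tile of type $\theta$, put at a position $p$ outside $\alpha$, binds to a tile of $\alpha$, then $\gamma(p)=\theta$.
\end{fact}

\begin{proof}
The assembly made of $\alpha$ and the new tile is producible. Like every producible assembly, it grows into a terminal assembly, which must be $\gamma$.
\end{proof}

Suppose that a path of $G$ is translated so that its first tile falls on a tile $u$ of a route, of the same type. By Fact~\ref{fact:grow}, applied tile after tile, the translate is a path of $G$ for as long as it avoids the past of $u$.

\subsection{Visible tiles, cuts and discs}

A \emph{cut} is a simple polygonal curve that comes from the south along a vertical ray and leaves to the north along a vertical ray. Its complement has a \emph{west side}, on its left, and an \emph{east side}, on its right. If one cut lies in the closed east side of another, then so does its own east side.

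A tile of a route is \emph{visible from the south} if its \emph{south ray}, the vertical ray going down from it, contains no other tile of the route or of the seed. Visibility from the north is symmetric.

Let $P$ be a route whose last tile $y$ is visible from the north. Let $u$ be a tile of $P$, not the first, that is visible from the south. The south ray of $u$, the part of $P$ from $u$ to $y$ and the north ray of $y$ form the \emph{cut of $u$}. The past of $u$ is connected and avoids this cut. We say that $u$ \emph{faces east} if its past is on the west side, and that it \emph{faces west} otherwise. When $u\neq y$, this depends only on the two edges of $P$ at $u$.

A \emph{disc} is a simple closed polygonal curve together with its inside.

\begin{fact}\label{fact:discs}
Suppose that two discs $D$ and $D'$ have a boundary segment in common and lie on the same side of it. Then this segment is part of a simple closed curve contained both in $\partial D\cup\partial D'$ and in $D\cap D'$.
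\end{fact}

\begin{proof}
The plane graph $\partial D\cup\partial D'$ is $2$-connected, and every face of a $2$-connected plane graph is bounded by a cycle \cite[Section~4.2]{Diestel}. Take the face on the common side of the segment. It lies in both discs.
\end{proof}

\subsection{Summary of the main obstacles}

For a column $c$, consider a component $C$ of the part of $G$ in the half-plane $x\geq c$ that reaches column $e_\gamma$. Its width is $e_\gamma-c$, so different columns give different shapes. We look for a tile in column $c$, the \emph{anchor}, whose type and two further bits determine the shape of $C$.

When two anchors have the same type, whatever grows from one also grows from the other until it runs into the past of the latter. There are thus three obstacles, which we call locks as in \cite{IR}.

\begin{lock}\label{lock:near}
Some route must enter $C$ without first going far to the east of column $c$.
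\end{lock}

\begin{lock}\label{lock:touch}
The past of the anchor must not touch $C$ in the half-plane $x\geq c$.
\end{lock}

\begin{lock}\label{lock:travel}
From two anchors with the same type and bits, some common path must lead into both components.
\end{lock}

They are solved in Sections~\ref{sec:uturn}, \ref{sec:bridges} and \ref{sec:combine} respectively.

\section{U-turn}\label{sec:uturn}

This section limits how far a route can come back after going east. Everything follows from one lemma.

\subsection{The U-turn lemma}

\begin{lemma}\label{lem:uturn}
Let $P$ be a route whose last tile $y$ is visible from the north. Let $u$ be a tile of $P$ that is visible from the south and faces east, let $\Gamma$ be its cut, and put $b=x(u)-w_\Gamma+|T|$.

There is a route $Q$, ending in the column of $y$ and with $e_Q\geq e_P$, that has the following property. For $x(u)\leq c\leq e_Q$, the lowest tile of $Q$ in column $c$ is visible from the south, and from this tile on $Q$ stays strictly east of column $c-b$. In particular,
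\begin{equation}\label{eq:uturn}
e_P-x(y)<x(u)-w_\Gamma+|T|.
\end{equation}
\end{lemma}

\begin{proof}
\emph{A rightmost path.} Consider the paths $F$ of $G$ from $u$ to the column of $y$ such that the south ray of $u$, the path $F$ and the north ray of its last tile form a cut lying in the closed east side of $\Gamma$. The end of $P$ is such a path. Choose $F$ so that the closed east side $D$ of its cut is minimal under inclusion. Then $F$ has no \emph{chord}: no path of $G$ leaves $F$, runs through the interior of $D$, and ends on a later tile of $F$ or on the north ray. Indeed, following a chord would make $D$ smaller.

The past of $u$ avoids $D$, so $P$ up to $u$ followed by $F$ is a route $Q$. The interior of $D$ contains every point strictly east of column $e_F$, and it contains no tile of $P$. Hence $e_P\leq e_F=e_Q$.

For $x(u)\leq c\leq e_F$, let $u_c$ be the lowest tile of $F$ in column $c$, and let $F_c$ be the part of $F$ from $u_c$ on. The south ray of $u_c$ lies in $D$, so $u_c$ is visible from the south in $Q$. Let $D_c\subseteq D$ be the closed east side of the cut of $u_c$ in $Q$. It avoids the past of $u_c$: the tiles of $F$ before $u_c$ lie on $\partial D$ but not on $\partial D_c$. For $c<c'$, the south ray of $u_{c'}$ lies in $D_c$. So $u_{c'}$ comes after $u_c$, and $D_{c'}$ is contained in $D_c$ and avoids the south ray of $u_c$.

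\emph{Turning right.} Let $H$ be a translate of a path of $G$ that starts at $u_c$ with the type of $u_c$ and does not meet the south ray of $u_c$ again. We claim:
\begin{quote}
$(*)$\quad if $H$ follows $F_c$ for zero or more edges and then turns off it to the right, into the interior of $D_c$, then $H$ is a path of $G$ contained in $D_c$.
\end{quote}
By Fact~\ref{fact:grow}, $H$ is a path of $G$ for as long as it stays in $D_c$. If it came back to $\partial D_c$, it would provide a chord. This proves $(*)$.

\emph{Two tiles of the same type.} Put $\beta(c)=c-w_{F_c}$. Suppose that $c<c'$ and that $u_c$ and $u_{c'}$ have the same type. We show that $\beta(c')\leq\beta(c)$. Let $\vec v=u_{c'}-u_c$. If $F_{c'}-\vec v$ is a prefix of $F_c$, or turns off it to the right, then it lies in $D_c$ by $(*)$. Since $w_{D_c}=w_{F_c}$, the inequality follows.

Otherwise, $F_c+\vec v$ follows $F_{c'}$ for some number $j\geq0$ of edges and then turns off it to the right. Take a longest path $H$ of $G$ that begins with the first $j+1$ edges of $F_c$ and meets the south ray of $u_c$ only at $u_c$. It exists because $F_c$ qualifies and $G$ is finite. By $(*)$, $H+\vec v$ is a path of $G$ in $D_{c'}$. So the part of $F$ from $u_c$ to $u_{c'}$, followed by $H+\vec v$, is a path of $G$ that meets the south ray of $u_c$ only at $u_c$. It follows $F_c$ up to $u_{c'}$ and for $j$ more edges, and it is longer than $H$. This is a contradiction.

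\emph{Counting.} We have $\beta(c+1)\leq\beta(c)+1$. By what we have just shown, whenever $\beta(c)$ exceeds all earlier values, the type of $u_c$ differs from all earlier types. Hence $\beta(c)\leq\beta(x(u))+|T|-1<b$ for all $c$, as required. Taking $c=e_Q$ gives \eqref{eq:uturn}.
\end{proof}

\subsection{Linear bounds for U-turns}

A tile of a route is a \emph{western record} if it lies strictly west of its whole past. Eastern records are symmetric.

\begin{lemma}\label{lem:record}
A route has no western record after it has reached column $c_0$. Moreover, a route that reaches column $c_0$ lies strictly east of column $w_\sigma-2|T|$.
\end{lemma}

\begin{proof}
Suppose that a route $P$ ends with a western record and that $e_P\geq c_0$. Let $t$ be its first tile in column $e_P$, and let $P'$ be its prefix ending at $t$. We may assume that the last tile $y$ of $P$ is the first western record after $t$. Both $t$ in $P'$ and $y$ in $P$ are visible from the north and from the south. Put $c=e_\sigma+|T|$.

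The connected set $\sigma\cup P'$ joins the two sides of the vertical slab that it spans. The tiles strictly between $t$ and $y$ form a path in this slab that avoids $\sigma\cup P'$. In column $c$, this path therefore cannot pass both below the lowest tile of $P'$ and above the highest one. By symmetry, assume that the lowest one, $u$, is still visible from the south in $P$. It faces the same way in $P$ and in $P'$.

If $u$ faces east, apply \eqref{eq:uturn} to $P$. Here $w_\Gamma=x(y)$, so $e_P<c+|T|=c_0$, a contradiction. If $u$ faces west, apply the mirror image of \eqref{eq:uturn} to $P'$. It reads $x(t)-w_{P'}<x(t)-c+|T|$, that is, $w_{P'}>e_\sigma$. This is impossible, since $P'$ starts in the seed.

For the second statement, note that the first tile of a route in column $c_0$ is an eastern record, and its first tile in column $w_\sigma-2|T|$ is a western record. By the first statement and its mirror image, neither can come after the other.
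\end{proof}

Part (b) of the next lemma solves Lock~\ref{lock:near}.

\begin{lemma}\label{lem:bounds}
Let $c\geq c_0$.
\begin{enumerate}
\item[(a)] If the last tile of a route is in column $c$ and is visible from the north or from the south, then the route lies strictly west of column $c+B$.
\item[(b)] If $c+B\leq e_\gamma$, then some route lies strictly west of column $c+2B$ and ends in a component of $G[x\geq c]$ that reaches column $e_\gamma$. Here $G[x\geq c]$ is the subgraph induced by the tiles of abscissa at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a route whose last tile has abscissa at least $c_0$ and is visible from the north. Let $u$ be its lowest tile in column $c_0$, and let $\Gamma$ be the cut of $u$. If $u$ faced west, $\Gamma$ would contain a tile of $P$ strictly west of the whole past of $u$. The first such tile would be a western record, against Lemma~\ref{lem:record}. So Lemma~\ref{lem:uturn} applies. By Lemma~\ref{lem:record} again,
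\[
b\leq c_0-(w_\sigma-2|T|)+|T|=B.
\]
Now (a) follows from \eqref{eq:uturn} and its mirror image.

For (b), take for $P$ a route that stops at its first tile in column $e_\gamma$, and let $Q$ be given by Lemma~\ref{lem:uturn}. Let $v$ be the lowest tile of $Q$ in column $c+B$. From $v$ on, $Q$ stays east of column $c$, and it ends in column $e_\gamma$. Since $v$ is visible from the south, (a) shows that the prefix of $Q$ ending at $v$ lies strictly west of column $c+2B$.
\end{proof}

\section{Decomposition into bridges}\label{sec:bridges}

From now on we suppose, for a contradiction, that
\begin{equation}\label{eq:far}
e_\gamma\geq c_0+4|T|+3B.
\end{equation}
In this section we fix a column $c$ with $c_0\leq c\leq c_0+4|T|$ and define its anchor. Let $R$ be the route and $C$ the component given by Lemma~\ref{lem:bounds}(b). We stop $R$ at its first tile $q$ in $C$. This tile is in column $c$.

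\subsection{Bridges}

The \emph{strip} is the region between the \emph{west border} $x=c-\frac12$ and the \emph{east border} $x=c+3B+\frac12$. Its first column is $c$ and its last column is $c+3B$.

\begin{definition}
A \emph{bridge} is a component of the subgraph of $G$ induced by the strip that meets both the first and the last column. We also count as bridges two dummy rows of the strip, one above $\gamma$ and one below it. A \emph{crossing} is a path of a bridge from the first column to the last, prolonged by a horizontal half-edge at each end so that it joins the two borders.
\end{definition}

A crossing splits the strip into an upper and a lower part. Bridges are disjoint, and each of their tiles in the first or last column is an end of some crossing. So the bridges are linearly ordered from south to north, and their tiles appear in this order both in the first column and in the last.

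By \eqref{eq:far}, $C$ reaches the last column, so $q$ belongs to a bridge $K\subseteq C$. Fix a crossing $\kappa$ of $K$ that starts at $q$. The bridge $K$ has two \emph{neighbours}: the next bridge to the south and the next bridge to the north.

\subsection{Anchors}

Let $W$ be a neighbour of $K$. Let $X$ be the one of $K$ and $W$ that $R$ meets first, and let $Y$ be the other. We describe the construction when $Y$ is south of $X$. The other case is its mirror image. See Figure~\ref{fig:anchor}.

The route $R$ first enters $X$ through the west border. Let $R_X$ follow $R$ up to this point and then follow a crossing of $X$, which we take to be $\kappa$ if $X=K$. Then $R_X$ avoids $Y$. Let $\omega$ be a crossing of $Y$ that starts at the \emph{highest} tile of $Y$ in the first column. Let $o$ be the lowest point of $R_X$ on the west border above the start of $\omega$. It exists because $X$ is north of $Y$. We define:
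\begin{itemize}
\item the \emph{fence}, made of the vertical segment from $o$ down to the start of $\omega$, followed by $\omega$;
\item the part $F$ of $R_X$ from $o$ on, which meets the fence only at $o$;
\item the set $S$ made of the seed and the tiles of $R_X$ before $o$, all of which precede the first tile of $R$ in $X$;
\item the disc $D$ bounded by $F$, the fence and a segment of the east border.
\end{itemize}
The disc $D$ lies west of the east border, and $F$ ends above $\omega$. So along the fence, $D$ is on the upper side of $\omega$ and on the east side of the vertical segment.

When $X=W$ we need a second kind of disc. For a tile $p$ of $W$ in the last column, go from the east border to $p$ by a half-edge, then inside $W$ to the last tile of $R$ in $W$, then along $R$ to $q$, and then along $\kappa$. This simple curve and a segment of the east border bound a disc $\Delta_p$.

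\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.72]
\begin{scope}
\fill[blue!15] (0,0)--(0,1)--(1.5,1)--(1.5,1.8)--(-1,1.8)--(-1,2.6)--(6,2.6)--(6,0)--cycle;
\draw[dotted] (0,-0.5)--(0,3.2);
\draw[dotted] (6,-0.5)--(6,3.2);
\draw[very thick,gray] (-2,1)--(0,1);
\draw[very thick] (0,1)--(1.5,1)--(1.5,1.8)--(-1,1.8)--(-1,2.6)--(6,2.6);
\draw[very thick,dashed,red] (0,1)--(0,0);
\draw[very thick,red] (0,0)--(6,0);
\fill (0,1) circle (0.09);
\node[below left] at (0,1) {$o$};
\node[below] at (-1.6,1) {$S$};
\node[above] at (3,2.6) {$\kappa$, in $X=K$};
\node[below] at (3,0) {$\omega$, in $Y=W$};
\node at (3.8,1.3) {$D$};
\node at (2.5,-1.3) {(a)};
\end{scope}
\begin{scope}[xshift=10cm]
\fill[blue!15] (6,2.6)--(2,2.6)--(2,1.6)--(-1,1.6)--(-1,0)--(6,0)--cycle;
\draw[dotted] (0,-0.5)--(0,3.2);
\draw[dotted] (6,-0.5)--(6,3.2);
\draw[very thick,gray] (-2,2.6)--(0,2.6);
\draw[very thick] (0,2.6)--(6,2.6);
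\draw (2,2.6)--(2,1.6)--(-1,1.6)--(-1,0)--(0,0);
\draw[very thick,dashed,red] (0,2.6)--(0,0);
\draw[very thick,red] (0,0)--(6,0);
\fill (0,2.6) circle (0.09);
\fill (5.7,2.6) circle (0.09);
\node[above left] at (0,2.6) {$o$};
\node[above] at (5.6,2.6) {$p$};
\node[below] at (-1.6,2.6) {$S$};
\node[left] at (-1,0.8) {$R$};
\node[above] at (2.7,2.6) {$F$, in $X=W$};
\node[below] at (3,0) {$\omega=\kappa$, in $Y=K$};
\node at (3.8,1.2) {$\Delta_p$};
\node at (2.5,-1.3) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The borders are dotted, $F$ is the thick black curve and the fence is red. (a) The route $R$ does not meet $W$. (b) It meets $W$ before $K$. Here $D$ is the rectangle between $F$ and the fence, and $\Delta_p$ is shaded. In general $\omega$ and $\kappa$ may differ.}
\label{fig:anchor}
\end{figure}

\begin{lemma}\label{lem:outside}
The disc $D$ avoids $S$, and so does every $\Delta_p$ when $X=W$. The curve $F$ leaves $o$ eastwards.
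\end{lemma}

\begin{proof}
The set $S$ is connected and avoids the boundary of each of these discs. If it lay inside one of them, that boundary would contain a tile strictly west of all of $S$. West of the strip, the boundary consists of parts of $R$ after $o$. So $R$ would have a western record after reaching column $c$, against Lemma~\ref{lem:record}.

The disc $D$ is on the east side of the vertical segment below $o$. If $F$ left $o$ westwards, $D$ would therefore contain the tile just east of $o$, which would be a tile of $S$.
\end{proof}

Thus the tile of $R$ just after $o$ is in column $c$, and $S$ is its past. Each of the two neighbours of $K$ provides such a tile.

\begin{definition}
The \emph{anchor} of column $c$ is the one of these two tiles that comes first on $R$, with either choice in case of a tie. Its \emph{label} records whether the corresponding neighbour $W$ is south or north of $K$, and whether $X=K$ or $X=W$.
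\end{definition}

There are four labels. From now on $W,X,Y,F,S$ and the other objects above are those of the anchor.

\subsection{The past of the anchor}

We can now solve Lock~\ref{lock:touch}.

\begin{lemma}\label{lem:isolated}
No tile of $S$ with abscissa at least $c$ belongs to $C$ or is a grid neighbour of a tile of $C$.
\end{lemma}

\begin{proof}
The set $S$ is contained in the past of $q$, so it avoids $C$. Suppose that $s\in S$, with $x(s)\geq c$, is a grid neighbour of $k\in C$. Then $s$ is a tile of $R$, so it lies in the strip.

Suppose first that $k\in K$. For each neighbour of $K$, take its disc $D$ if $R$ does not meet that neighbour, and one of its discs $\Delta_p$ otherwise. Each of these two discs has $\kappa$ on its boundary, and has no other tile of $K$ on its boundary. They lie on opposite sides of $\kappa$. Both avoid $S$, by Lemma~\ref{lem:outside} and because the anchor is the earlier of the two candidates. Go from $s$ to $k$, and then inside $K$ until the first tile of $\kappa$. This curve stays in the strip and arrives at $\kappa$ from one side, hence from the interior of one of the two discs. It does not meet the boundary of that disc earlier. So $s$ is in the disc, a contradiction.

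Suppose now that $k\notin K$. Let $P$ be the route $R$ followed by a path of $C$ from $q$ to $k$. This path must leave the strip, so $P$ has a first tile $y$ in column $c+3B$. Among the tiles of $P$ before $y$, take the lowest and the highest in column $c+2B$. Both come after $q$. The part of $P$ between them, the south ray of the lowest and the north ray of the highest form a cut. It lies in the region $c\leq x<c+3B$ and avoids $\sigma\cup R$. So $s$, which is connected to the seed, is on its west side, and $y$ is on its east side.

Since $P$ ends next to $s$, it meets the cut after $y$. As $P$ is simple, it does so on one of the two rays. Stop $P$ the first time this happens. We obtain a route that has reached column $c+3B$ and ends in column $c+2B$, on a tile visible from the south or from the north. This contradicts Lemma~\ref{lem:bounds}(a).
\end{proof}

\section{Combining two anchors and conclusion}\label{sec:combine}

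Consider two columns $c$ and $c'$ between $c_0$ and $c_0+4|T|$ whose anchors have the same tile type and the same label. Translate $\gamma$, with everything defined for $c'$, so that the anchor of $c'$ falls on the anchor of $c$. We mark the translated objects with a prime: $\gamma',G',C',K',S'$ and so on. The two pictures have the same strip and the same point $o$, and they play symmetric roles. As the labels are equal, we may assume that $Y$ is south of $X$ and $Y'$ is south of $X'$.

\subsection{The common part}

Let $Z$ be the set of positions that can be reached from the anchor by a path of $G$ on which $\gamma$ and $\gamma'$ agree. Such a path is also a path of $G'$.

\begin{fact}\label{fact:common}
The following statements hold, also with the two pictures exchanged.
\begin{enumerate}
\item[(a)] A path that starts in $Z$, uses edges of $G\cup G'$ and avoids $S\cup S'$ lies in $Z$ and is a path of both graphs.
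\item[(b)] A path of $G'$ that starts in $Z\cap C$ and stays in the half-plane $x\geq c$ lies in $Z\cap C$ and is a path of $G$.
\end{enumerate}
\end{fact}

\begin{proof}
Suppose that an edge of $G'$ leads from $Z$ to a position $p\notin S$. Either $p\in Z$ already, or Fact~\ref{fact:grow} applied to $S\cup Z$ gives $\gamma(p)=\gamma'(p)$. In both cases $p\in Z$ and the edge belongs to $G$. The same holds with the pictures exchanged, and (a) follows by induction along the path. So does (b), because by Lemma~\ref{lem:isolated} a step from $C$ inside the half-plane never lands in $S$.
\end{proof}

\subsection{Reaching the two components}

The next two lemmas solve Lock~\ref{lock:travel}.

\begin{lemma}\label{lem:reachX}
Some tile of the last column belongs to $Z\cap X\cap X'$.
\end{lemma}

\begin{proof}
The boundaries of $D$ and $D'$ share the half-edge from $o$ to the anchor, and both discs lie just below it. Take the closed curve given by Fact~\ref{fact:discs}. Follow it eastwards from $o$, and stop at the first point $z\neq o$ that lies on one of the two fences or on the east border. Such a point exists, since the curve comes back to $o$ along the fences. The path $E$ that we have followed lies in $F\cup F'$. It also lies in $D\cap D'$, so it avoids $S\cup S'$ by Lemma~\ref{lem:outside}. By Fact~\ref{fact:common}(a), its tiles are in $Z$ and form a path of both graphs.

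Let $E_0$ be the part of $E$ from its last visit to the west border before $z$. Since $E$ arrives at $z$ from within $D\cap D'$, the path $E_0$ lies in the strip and above at least one of $\omega$ and $\omega'$. (Take the one whose fence contains $z$, or either one if $z$ is on the east border.) It does not start on the vertical part of that fence below $o$, so it starts at or above $o$. Hence $E_0$ lies above both $\omega$ and $\omega'$.

The first tile of $E_0$ is in the first column, higher than every tile of $Y$ or $Y'$ in that column. So no tile of $E_0$ belongs to $Y$ or $Y'$, and $z$ is on neither $\omega$ nor $\omega'$. Suppose that $z$ is on the vertical part of a fence. Then $z$ is below $o$ and above the starts of both $\omega$ and $\omega'$, so it is on both fences. This is impossible, because $z\in F\cup F'$, and each of $F$ and $F'$ meets its own fence only at $o$.

So $z$ is on the east border, and $E_0$ is a crossing in both pictures. As $z\in D$, the bridge of $G$ that contains $E_0$ lies between $Y$ and $X$, inclusive. These two bridges are consecutive and it is not $Y$, so it is $X$. In the same way, $E_0$ is a crossing of $X'$. Its last tile has the required property.
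\end{proof}

\begin{lemma}\label{lem:reachK}
Some tile belongs to $Z\cap K\cap K'$.
\end{lemma}

\begin{proof}
If $X=K$, then $X'=K'$ and this is Lemma~\ref{lem:reachX}. Otherwise $X=W$ and $X'=W'$. Let $p$ be the tile given by Lemma~\ref{lem:reachX}. The discs $\Delta_p$ and $\Delta'_p$ share the segment of the east border that goes down from the height of $p$ to the higher of the ends of $\kappa$ and $\kappa'$. By symmetry, assume that this is the end of $\kappa$, and let $k\in K$ be the last tile of $\kappa$.

The closed curve given by Fact~\ref{fact:discs} consists of this segment, two half-edges, and a path $E$ from $p$ to $k$ made of edges of $G\cup G'$. The path $E$ lies in both discs, so it avoids $S\cup S'$. By Fact~\ref{fact:common}(a), it lies in $Z$ and is a path of both graphs.

Since $p\in W$ and $k\in K$ are in different bridges, $E$ must leave the strip, and it can do so only through the west border. Its final part therefore joins the first column to $k$ inside the strip. So $k$ belongs to a bridge of $G'$. By the position of $k$, this bridge lies between $K'$ and $W'$, inclusive, so it is one of them. If $k\in W'$, a path from $k$ to $p$ in $W'$ would be a path of $G$ inside the strip, by Fact~\ref{fact:common}(b). This would give $p\in K$, which is false. Hence $k\in K'$.
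\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:far}. Each of the $4|T|+1$ columns from $c_0$ to $c_0+4|T|$ has an anchor, and there are at most $4|T|$ pairs of a tile type and a label. So two distinct columns $c$ and $c'$ have anchors with the same type and label. Superpose them as above.

By Lemma~\ref{lem:reachK}, some tile lies in $Z\cap C\cap C'$. Fact~\ref{fact:common}(b), applied to the paths of $C'$ that start at this tile, gives $C'\subseteq C$. By symmetry, $C=C'$. But $C$ has width $e_\gamma-c$ and $C'$ has width $e_\gamma-c'$, a contradiction. Therefore
\[
e_\gamma<c_0+4|T|+3B=e_\sigma+3d+21|T|.
\]
By reflection, $w_\gamma>w_\sigma-3d-21|T|$. The width of $\gamma$ is thus less than $7d+42|T|$, and $d<|\sigma|$ because the seed is connected. A quarter turn gives the same bound for the height.
\end{proof}

\end{document}
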